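\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[DIV=11]{typearea}
\usepackage{microtype}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,vlined,linesnumbered]{algorithm2e}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}[theorem]{Claim}
\DontPrintSemicolon

\title{Fully dynamic all-pairs shortest paths with worst-case update time via Floyd--Warshall}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the problem of maintaining all distances in a weighted directed graph without negative cycles while nodes are inserted and deleted.
Abraham, Chechik and Krinninger [SODA 2017] gave a randomized algorithm with a worst-case update time of $O(cn^{2+2/3}\log^{4/3}n)$ that is correct with probability $1-1/n^c$ against an adaptive online adversary.

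We give a short, self-contained proof of this theorem.
After each update our algorithm runs Floyd--Warshall and skips every relaxation for which it holds a precomputed substitute that is still valid.
This one loop deals with deletions, insertions, long paths and negative weights.
With a different preprocessing, the same loop has a worst-case update time of $O(cn^{2+1/2}\log^2 n)$, which gives a short proof of the time bound of Mao [STOC 2024] as well.
\end{abstract}

\section{Introduction}

The \emph{fully dynamic} all-pairs shortest paths (APSP) problem asks to keep the distance matrix of a weighted directed graph up to date while nodes, together with their edges, are inserted and deleted.
We want to bound the time spent on every single update.
The updates are chosen by an \emph{adaptive online adversary}, who sees all earlier outputs of the algorithm but not its random choices.
Our main contribution is a simpler proof of the following theorem of Abraham, Chechik and Krinninger.

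\begin{theorem}[\cite{ACK17}]\label{thm:main}
For every $c\ge 1$, the distance matrix of a directed graph with $n$ nodes, real edge weights and no negative cycles can be maintained under node insertions and deletions by a randomized algorithm with worst-case update time $O(cn^{2+2/3}\log^{4/3}n)$.
Against an adaptive online adversary, the matrix is correct after any given update with probability at least $1-1/n^c$.
\end{theorem}

In our proof the time bound holds for all outcomes of the random choices, and the sequence of updates may be arbitrarily long.
To have $n^a$ matrices correct simultaneously, replace $c$ by $c+a$.

The idea is as follows.
The Floyd--Warshall algorithm~\cite{Flo62} performs the relaxation
\[
\delta(s,t)\gets\min\{\delta(s,t),\ \delta(s,v)+\delta(v,t)\}
\]
for every triple $(s,v,t)$, in one round per middle node $v$.
A shortest path is found in the round of its last interior node.
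If the order is random and $v$ is $k$-th from the end, then the paths that depend on $v$ have only $O((n/k)\log n)$ edges.
So we precompute paths with this many edges to and from $v$, taking care that no node lies on too many of them.
After some updates, a triple whose two stored paths are still valid needs no relaxation: we use the sum of the stored lengths instead.
Few triples remain, and we relax these as usual.

The proof in~\cite{ACK17} works with $\log n$ layers of centers, visits them in a greedy order that is analyzed by a pile-splitting lemma, and repairs paths by running Dijkstra's algorithm in sketch graphs.
It has separate procedures for long paths, for insertions and for negative weights.
The later proofs that reach the exponent $2+2/3$ or less~\cite{PW20,Mao24} use a hierarchy of sets of congested nodes and repair paths scale by scale.
We need none of these components.
Our only subroutines are Bellman--Ford and sorting, and Sections~\ref{sec:prelim} and~\ref{sec:batch} contain the whole proof.

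\subsection{Additional results}

In Section~\ref{sec:paths} we show that the algorithm can also report shortest paths against an adaptive adversary, with no asymptotic overhead.
In~\cite{ACK17} this costs a factor of $\log n$ and uses dynamic trees.

In Section~\ref{sec:faster} we change only the preprocessing and obtain the following bound.

\begin{theorem}\label{thm:faster}
Theorem~\ref{thm:main} also holds with worst-case update time $O(cn^{2+1/2}\log^2 n)$.
\end{theorem}

The exponent $2+1/2$ was first achieved by Mao~\cite{Mao24}, through a considerably longer argument based on hop-dominant paths.
Both of our algorithms use cubic space, as does that of~\cite{ACK17}, whereas $\tilde O(n^2)$ space suffices in~\cite{PW20,Mao24}.\footnote{The notation $\tilde O(\cdot)$ suppresses factors polylogarithmic in $n$.}

\subsection{Related work}

\paragraph{Fully dynamic algorithms.}
Demetrescu and Italiano~\cite{DI04} achieved an \emph{amortized} update time of $\tilde O(n^2)$.
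Thorup~\cite{Tho05} gave the first truly subcubic worst-case bound, $\tilde O(n^{2+3/4})$, with a deterministic algorithm.
The deterministic exponent was lowered to $2+5/7$ by Probst Gutenberg and Wulff-Nilsen~\cite{PW20} and to $2+41/61$ by Chechik and Zhang~\cite{CZ23}.
The paper~\cite{PW20} also contains a simple deterministic algorithm with exponent $2+3/4$ and a Las Vegas algorithm with update time $O(n^{2+2/3}\log^3 n)$.
Karczmarz~\cite{Kar21} adapted the algorithm of~\cite{ACK17} to sparse graphs and a prescribed set of pairs.

\paragraph{Earlier ideas that we use.}
The closest work is~\cite{ACK17}.
From it we take the hop-bounded paths to and from a middle node, the sorted list of middle nodes for each pair, and the observation that correct distances reveal nothing to the adversary.
Setting a node aside once its congestion exceeds a threshold is due to~\cite{PW20}.
Hitting long paths by sampling goes back to Ullman and Yannakakis~\cite{UY91}, and the periodic rebuilding to~\cite{HK01,Tho05}.
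Earlier algorithms, including~\cite{ACK17}, already use full Floyd--Warshall rounds for inserted nodes.
What is new, to our knowledge, is that partial rounds in a single random order also do all the work for deletions.
Section~\ref{sec:faster} applies the multiplicative weights method~\cite{AHK12}, which has been used before to balance congestion in dynamic graphs, for example in~\cite{BPS20}.

\section{Preliminaries}\label{sec:prelim}

We fix a set $V$ of $n\ge 2$ nodes and regard absent nodes as isolated, so that an update replaces the edges incident to one node.
(The end of Section~\ref{sec:dynamic} explains how to let $n$ vary.)
Weights are only added and compared.
We write $w(s,t)$ for the weight of the edge $(s,t)$, which is $\infty$ if there is no such edge, and $w(Q)$ for the length of a path $Q$.
Paths may repeat nodes unless we call them simple.
The nodes at all positions of a path but the first and the last are its \emph{interior} nodes.
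The graph $G\setminus S$ results from $G$ by removing the nodes of $S$.
A \emph{triple} $(s,v,t)$ always consists of three distinct nodes.

For a node $v$ and an integer $h\ge1$, the Bellman--Ford algorithm finds in time $O(hn^2)$, for every other node $x$, a shortest path among those with at most $h$ edges from $v$ to $x$, and likewise from $x$ to $v$.
It does so for arbitrary real weights.
If there is no such path, we use a \emph{dummy} path, which has the two given ends and length $\infty$ but is regarded as containing no nodes.

Throughout, we set
\[
\lambda=\lceil (c+5)\ln n\rceil+1,\qquad
h_k=\lfloor \lambda n/k\rfloor\quad(1\le k\le n),\qquad
H=\sum_{k=1}^n h_k=O(cn\log^2 n).
\]

\section{Shortest paths after a batch of updates}\label{sec:batch}

We first show how to preprocess a graph $G$ so that we can quickly compute the distances of any graph $G'$ that differs from $G$ at a few nodes.
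We denote lengths in $G$ by $w$ and lengths in $G'$ by $w'$.

\begin{theorem}[Batch update algorithm]\label{thm:batch}
Given a graph $G$ and an integer $1\le\Delta\le n$, Algorithm~\ref{alg:pre} runs in time $O(cn^3\log^2 n)$.
Given in addition a graph $G'$ without negative cycles and a set $D$ of at most $2\Delta$ nodes with $G\setminus D=G'\setminus D$, Algorithm~\ref{alg:upd} runs in time
\[
O\bigl((cn^3\log^2 n)/\Delta+n^2\Delta^2\bigr).
\]
If $G'$ and $D$ do not depend on the random choices of Algorithm~\ref{alg:pre}, then the output is the distance matrix of $G'$ with probability at least $1-1/n^{c+1}$.
\end{theorem}

We describe the two algorithms, prove their correctness, bound their running times, and then deduce Theorem~\ref{thm:main}.

\subsection{Algorithm description}

\paragraph{Preprocessing.}
We visit the nodes in random order.
For the $k$-th node $v$ we store paths $\pi^v(x,v)$ and $\pi^v(v,x)$ with at most $h_k$ edges, for all $x\ne v$.
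A node that lies on too many stored paths joins a set $B$ and is avoided from then on.
For a triple $(s,v,t)$ we write
\[
\sigma(s,v,t)=w(\pi^v(s,v))+w(\pi^v(v,t)).
\]

\begin{algorithm}[ht]
\caption{Preprocessing $G$}\label{alg:pre}
Choose a uniformly random order $v_1,\dots,v_n$ of $V$ and set $B\gets\emptyset$\;
\For{$k=1$ \KwTo $n$, with $v=v_k$}{
  For all $x\ne v$, store shortest paths $\pi^v(x,v)$ and $\pi^v(v,x)$ among those with at most $h_k$ edges in $G\setminus B$ (dummies where none exist)\;
  Add to $B$ every node that lies on more than $n\Delta$ of the paths stored so far\;
}
\ForEach{pair $s\ne t$}{
  Sort the nodes $v\notin\{s,t\}$ by increasing $\sigma(s,v,t)$ into a list $L(s,t)$\;
}
\end{algorithm}

\paragraph{Batch updates.}
Let $X=B\cup D$.
A stored path is \emph{stale} if it contains a node of $D$ or has an end in $X$.
A triple $(s,v,t)$ is \emph{dirty} if $\pi^v(s,v)$ or $\pi^v(v,t)$ is stale, and \emph{clean} otherwise.
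We initialize each pair with its best clean triple and run Floyd--Warshall on the dirty triples.
The output of the preprocessing is left unchanged, so it can be used for many batches.

\begin{algorithm}[ht]
\caption{Computing the distances of $G'$}\label{alg:upd}
Determine the stale paths and set $\delta(s,s)\gets0$ for all $s$\;
\ForEach{pair $s\ne t$}{
  $\delta(s,t)\gets w'(s,t)$\;
  Scan $L(s,t)$ for the first $v$ such that $(s,v,t)$ is clean\;
  \lIf{there is one}{$\delta(s,t)\gets\min\{\delta(s,t),\sigma(s,v,t)\}$}
}
\ForEach(\tcp*[f]{the round of $v$}){$v$ in the order $v_n,\dots,v_1$, with the nodes of $X$ moved to the end}{
  \ForEach{dirty triple $(s,v,t)$}{
    $\delta(s,t)\gets\min\{\delta(s,t),\delta(s,v)+\delta(v,t)\}$\;
  }
}
\Return $\delta$\;
\end{algorithm}

\subsection{Correctness}\label{sec:correct}

Let $Q$ be a simple path from $s$ to $t$ in $G$ that has an interior node, and let $v$ be its earliest interior node in the order $v_1,\dots,v_n$.
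We say that $Q$ is \emph{missed} if it avoids the final set $B$ and yet $\sigma(s,v,t)>w(Q)$.

\begin{claim}\label{cl:miss}
Every fixed such path $Q$ is missed with probability at most $e^{1-\lambda}\le 1/n^{c+5}$.
\end{claim}

\begin{proof}
Let $Q$ have $r$ interior nodes, and suppose that it is missed, with $v=v_k$.
The node $v$ splits $Q$ into two parts with at most $r$ edges each.
Since $B$ only grows, both parts lie in the graph $G\setminus B$ used in step $k$.
So $r\le h_k$ would imply $\sigma(s,v,t)\le w(Q)$.
Hence $r>\lambda n/k$, that is, $k>\lambda n/r$.
The first $\lfloor\lambda n/r\rfloor$ nodes of the random order thus avoid the interior of $Q$, which has probability at most
$(1-r/n)^{\lfloor\lambda n/r\rfloor}\le e^{r/n-\lambda}\le e^{1-\lambda}$.
\end{proof}

\begin{claim}\label{cl:correct}
With probability at least $1-1/n^{c+1}$, Algorithm~\ref{alg:upd} returns the distance matrix of $G'$.
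\end{claim}

\begin{proof}
A stored path that is not stale is a dummy or a path of $G\setminus D=G'\setminus D$.
Therefore every finite value of $\delta(s,t)$ is the length of a path from $s$ to $t$ in $G'$, and no distance is underestimated.

For each pair at finite distance, fix a simple shortest path in $G'$.
Let $\mathcal Q$ be the set of all subpaths of these paths that have at least one edge.
Then $|\mathcal Q|\le n^4$, and $\mathcal Q$ does not depend on the random order.
By Claim~\ref{cl:miss}, with probability at least $1-1/n^{c+1}$ no member of $\mathcal Q$ that avoids $D$ is missed.
Assume this event.
The \emph{pivot} of a path is the interior node whose round comes last.
It suffices to prove the following for every $Q\in\mathcal Q$, say from $s$ to $t$:
\begin{quote}
We have $\delta(s,t)\le w'(Q)$ by the end of the round of the pivot of $Q$, and before the first round if $Q$ is a single edge.
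\end{quote}
We use induction on the number of edges, noting that $\delta$ never increases.
Single edges are covered by the initialization.
Otherwise, let the pivot $v$ split $Q$ into $Q_1$ and $Q_2$.

Suppose that $(s,v,t)$ is dirty.
The rounds of all interior nodes of $Q_1$ and $Q_2$ precede the round of $v$.
By induction, $\delta(s,v)\le w'(Q_1)$ and $\delta(v,t)\le w'(Q_2)$ when that round starts, and relaxing the triple gives $\delta(s,t)\le w'(Q)$.

Suppose that $(s,v,t)$ is clean.
Then $s,v,t\notin X$.
As the rounds of $X$ come last and $v$ is the pivot, no other node of $Q$ is in $X$ either.
So $Q$ is a path of $G$ that avoids $B$ and $D$, and $v$ is its earliest interior node in the order $v_1,\dots,v_n$.
Since $Q$ is not missed and $L(s,t)$ is sorted, the initialization already gives $\delta(s,t)\le\sigma(s,v,t)\le w(Q)=w'(Q)$.
\end{proof}

\subsection{Running time}

Step $k$ of Algorithm~\ref{alg:pre} takes time $O(h_kn^2)$, and sorting takes time $O(n^3\log n)$ overall.
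The preprocessing time is therefore $O(cn^3\log^2 n)$.
The total number of nodes on the stored paths is $M\le\sum_k 2n(h_k+1)\le 4nH$.

\begin{claim}\label{cl:time}
If $S$ paths are stale, then Algorithm~\ref{alg:upd} takes time $O(M+n^2+nS)$.
\end{claim}

\begin{proof}
We find the stale paths by reading all stored paths.
Each stale path makes fewer than $n$ triples dirty.
Each list entry that a scan skips is a dirty triple, so the scans take time $O(n^2+nS)$.
In the round of $v$ we enumerate the dirty triples by combining each stale path $\pi^v(s,v)$ with all $t$, and each stale path $\pi^v(v,t)$ with all $s$.
Over all rounds this also takes time $O(n^2+nS)$.
\end{proof}

\begin{claim}\label{cl:stale}
The number of stale paths is $O(nH/\Delta+n\Delta^2)$.
\end{claim}

\begin{proof}
Each node of $B$ lies on more than $n\Delta$ stored paths, so $|B|\le M/(n\Delta)\le 4H/\Delta$.
A step stores fewer than $2n$ paths, and these avoid all nodes that were on more than $n\Delta$ paths before the step.
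Hence every node lies on at most $n\Delta+2n\le 3n\Delta$ stored paths.
Finally, every node is an end of fewer than $4n$ stored paths, including dummies.
Thus $S\le 3n\Delta|D|+4n(|B|+|D|)$, where $|D|\le2\Delta$.
\end{proof}

Since $\Delta\le n$, Algorithm~\ref{alg:upd} takes time $O(n^2H/\Delta+n^2\Delta^2)$.
This proves Theorem~\ref{thm:batch}.

\subsection{The fully dynamic algorithm}\label{sec:dynamic}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Divide the updates into phases of $\Delta=\lceil n^{1/3}\log^{2/3}n\rceil\le n$ updates.
At the start of each phase, copy the current graph and begin to run Algorithm~\ref{alg:pre} on the copy with fresh randomness, spreading the work evenly over the phase.
The result serves the next phase.
The first phase is served by preprocessing the initial graph.
After each update, run Algorithm~\ref{alg:upd}, where $G$ is the copy that serves the current phase, $G'$ is the current graph, and $D$ consists of the at most $2\Delta$ nodes updated since the copy was made.
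The time per update is
\[
O\bigl((cn^3\log^2n)/\Delta+n^2\Delta^2\bigr)=O(cn^{2+2/3}\log^{4/3}n).
\]

Now fix a phase, and let $\rho$ be the randomness of the preprocessing that serves it.
Condition on all other randomness, including that of the adversary.
This determines everything the adversary sees before the phase, because $\rho$ affects no earlier output.
Consider the updates that the adversary would make in the phase if it were always given the true distance matrix.
They do not depend on $\rho$.
By Theorem~\ref{thm:batch} and a union bound, with probability at least $1-\Delta/n^{c+1}\ge1-1/n^c$ our algorithm is correct after each of them.
In that event, by induction over the phase, these are the updates that the adversary actually makes.
\end{proof}

To let $n$ follow the size of the graph, pad each copy that has $n_0$ nodes with $n_0$ isolated nodes for later insertions.
Compute its parameters, and the length of the phase in which it is preprocessed, from $n=2n_0$.
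The size of the graph changes by only $o(n_0)$ while the copy is in use, so only constant factors are affected.
Graphs below a constant size are solved from scratch.

\section{Extensions and Additional Results}

\subsection{Returning shortest paths}\label{sec:paths}

A reported path must not reveal the random order, so we make the output canonical.
Give each path with at least one edge the \emph{label} (length, number of edges, second node).
Compare labels lexicographically, using a fixed order on $V$, and let $\infty$ be the largest label.
Concatenation acts on labels by
\[
(a,i,x)\oplus(b,j,y)=(a+b,\ i+j,\ x),
\]
with $\infty$ absorbing.
This operation is associative and monotone in both arguments.
Moreover, a path of minimum label between two distinct nodes is simple, because removing a cycle saves edges and does not increase the length.

Bellman--Ford (started from single edges) and the proofs in Section~\ref{sec:correct} use no other property of lengths.
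So we may run the algorithm with labels in place of lengths and obtain the minimum label for every pair.
This output depends on the graph alone, and the argument against the adversary is unchanged.
If the minimum label for $(s,t)$ is $(a,i,x)$ and $x\ne t$, then the one for $(x,t)$ begins with $a-w'(s,x)$ and $i-1$.
Following the third entries therefore lists a shortest path in constant time per edge.

\subsection{A faster algorithm}\label{sec:faster}

We now prove Theorem~\ref{thm:faster}.
Instead of banning a congested node, we raise its \emph{price}.
Stored paths must be cheap, which keeps congestion low.
A node is drawn with probability proportional to each increase of its price, so a path is likely to be hit before it becomes expensive.

\paragraph{Preprocessing.}
Let $N=5n$ and $\beta=\lambda N$.
We may assume $c\le n$, as otherwise recomputing from scratch is fast enough.
Thus $\log\beta=O(\log n)$.
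Each node $u$ starts with price $z(u)=0$ and increment $q(u)=1$.
For $k=1,\dots,\beta$ we perform the following step.
\begin{enumerate}
\item Add $q(u)$ to $z(u)$ for all $u$.
Draw at most one node, choosing $u$ with probability $q(u)/N$.
\item Call a path of $G$ \emph{admissible} if the \emph{tolls} $\tau(u)=\lfloor z(u)/k\rfloor$ of its interior nodes, counted with multiplicity, sum to at most $\beta/k$.
If a node $v$ has just been drawn for the first time, store shortest admissible paths $\pi^v(x,v)$ and $\pi^v(v,x)$, or dummies, for all $x\neq v$.
\item Let $\ell_k(u)$ be the number of paths stored in this step that have $u$ as an interior node.
Set $q(u)\gets1+\lfloor z(u)\ell_k(u)/\beta\rfloor$ for all $u$.
\end{enumerate}
Let $v_1,\dots,v_n$ be the nodes in the order of their first draws.
Nodes that were never drawn come last and get dummy paths.
We set $B=\emptyset$ and build the lists $L(s,t)$ as before.

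The price of a path is the sum of the prices of its interior nodes, again with multiplicity.
In step $k$ we have $z(u)\ge k$, so $\tau(u)\ge1$ and $z(u)/(2k)\le\tau(u)\le z(u)/k$.
Hence \emph{paths of price at most $\beta$ are admissible, and admissible paths have price at most $2\beta$}.
It follows that $\sum_u z(u)\ell_k(u)\le 2n\cdot2\beta$ and $\sum_u q(u)\le n+4n=N$, so the draws are well defined.

The least length $f(j,x)$ of a path from $v$ to $x$ with at least one edge and total toll at most $j$ satisfies
\[
f(j,x)=\min\Bigl\{w(v,x),\ \min_{u:\,\tau(u)\le j}\bigl(f(j-\tau(u),u)+w(u,x)\bigr)\Bigr\},
\]
and paths to $v$ are symmetric.
So step $k$ takes time $O(n^2\beta/k)$ and stores paths with at most $\beta/k$ interior nodes.
Summing over $k$, the preprocessing takes time $O(cn^3\log^2n)$, and $M=O(cn^2\log^2n)$.

\begin{claim}\label{cl:load}
Every node is an interior node of $O(cn\log^2n)$ stored paths.
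\end{claim}

\begin{proof}
From step $k$ to step $k+1$, the price of $u$ grows by a factor of at least $1+\ell_k(u)/\beta\ge2^{\ell_k(u)/\beta}$, where we use $\ell_k(u)\le2n\le\beta$.
The price is $1$ in the first step and at most $2\beta$ in the last step with $\ell_k(u)>0$.
Therefore $\sum_k\ell_k(u)\le\beta\log_2(2\beta)+2n$.
\end{proof}

\begin{claim}\label{cl:miss2}
Claim~\ref{cl:miss} holds for the new preprocessing.
\end{claim}

\begin{proof}
Let $I$ be the set of interior nodes of $Q$, and let $Z_j$ be the price of $Q$ in step $j$, with $Z_0=0$.
Let $Y_j=e^{Z_j/N}$ if no node of $I$ is drawn in the first $j$ steps, and $Y_j=0$ otherwise.
The first $j-1$ steps determine $p=(Z_j-Z_{j-1})/N\le1$, which is the probability that step $j$ draws from $I$.
As $e^p(1-p)\le1$, the sequence $Y_j$ is a non-negative supermartingale with $Y_0=1$.
By the maximal inequality, it reaches $e^{\lambda-1}$ with probability at most $e^{1-\lambda}$.

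Suppose that $Q$ is missed.
If the first draw from $I$ happens in step $k$, then $Z_k>\beta$, since otherwise the drawn node would split $Q$ into two admissible parts.
So $Z_{k-1}>\beta-N$ and $Y_{k-1}>e^{\lambda-1}$.
If there is no draw from $I$, then $Z_\beta\ge\beta$ and $Y_\beta\ge e^{\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:faster}]
We keep Algorithm~\ref{alg:upd}.
Claim~\ref{cl:correct} holds with the same proof, by Claim~\ref{cl:miss2}.
Since $X=D$, Claim~\ref{cl:load} shows that $O(c\Delta n\log^2n)$ paths are stale.
By Claim~\ref{cl:time}, Algorithm~\ref{alg:upd} then takes time $O(c\Delta n^2\log^2n)$.
The argument of Section~\ref{sec:dynamic} with $\Delta=\lceil\sqrt n\,\rceil$ gives an update time of
\[
O\bigl((cn^3\log^2n)/\Delta+c\Delta n^2\log^2n\bigr)=O(cn^{2+1/2}\log^2n).\qedhere
\]
\end{proof}

\section{Conclusions}

We have shown that the worst-case time bounds of~\cite{ACK17} and~\cite{Mao24} both follow from running Floyd--Warshall on the triples whose stored paths are stale.
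Two questions remain for this approach.
The first is whether the sorted lists, which account for the cubic space, can be avoided.
The second is whether it can be made deterministic.
Randomness enters only through Claims~\ref{cl:miss} and~\ref{cl:miss2}, but these must protect the shortest paths of graphs that are not yet known during the preprocessing.

\end{document}
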